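\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bi}{Bi}

\title{Binomial Approximation of Locally Dependent Sums\\ without Conditional Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a lattice valued sum of locally dependent random variables with finite third moments. We show that the distance between $W$ and a centered Binomial distribution, in the total variation or the local limit metric, is at most an absolute constant times the distance between $W$ and its own short translates. The reverse inequality holds up to a term of Berry--Esseen order, so the criterion is necessary and sufficient. For dependency graphs, the total variation result needs only the mixed third moments of Barbour, Karo\'nski and Ruci\'nski, and it follows that their Wasserstein bound also holds in the Kolmogorov metric. We apply the results to triangle counts in random graphs, and we disprove two natural strengthenings.
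\end{abstract}

\section{Introduction}

A central limit theorem for a lattice valued sum $W$ can hold in total variation only if the law of $W$ changes little under a unit shift. It is natural to ask whether this necessary condition also determines the rate of convergence.

R\"ollin \cite{R08} approximated locally dependent sums by a centered Binomial distribution, in total variation and locally. His bounds involve the smoothness of the \emph{conditional} law of $W$ given the summands near an index, for every index. Conditional smoothness terms also appear in the later results for local dependence of Fang \cite{F14}, Barbour and Xia \cite{BX}, Barbour, R\"ollin and Ross \cite{BRR}, and Su, Ulyanov and Wang \cite{SUW}. R\"ollin and Ross \cite{RR}, developing an idea of McDonald \cite{McD}, use only the smoothness of $W$ itself, but lose in the rate. If $\sigma^2=\Var W$ and the first and second order smoothness terms have their ideal size, their inequalities give errors $\sigma^{-1/2}$ and $\sigma^{-3/2}$ in the two metrics, in place of $\sigma^{-1}$ and $\sigma^{-2}$.

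We remove the conditioning and keep the rate. In the dependence setting of \cite{R08}, and assuming only third moments, we prove for both metrics that
\[
 d(W,\text{Binomial})\le C\max_{1\le k\le L}d(W,W+k),
\]
where $L/\sigma$ is the Lyapunov ratio of the sum and $C$ is absolute. A matching lower bound holds up to a term of Berry--Esseen order.

The method also gives a new bound in the Kolmogorov metric. For dependency graphs of maximal degree $D$, following work in \cite{CS,JL,CSZ}, Janisch \cite{J26} recently proved the bound $C(D+1)^2\sigma^{-3}\sum\E|\xi_i|^3$ conjectured by Rai\v{c}. We replace it by the smaller sum of mixed moments which Barbour, Karo\'nski and Ruci\'nski \cite{BKR} obtained for smooth test functions. That sum does not involve the maximal degree.

The proofs start from the usual expansion in Stein's method \cite{BKR,CS}. We regard the random kernel of Chen and Shao \cite{CS} as a convolution operator on band-limited functions, where it is invertible with high probability. This lets us integrate by parts in the remainder term, much as one does with the inverse covariance in Malliavin calculus. For uniformly bounded summands, low frequencies can also be controlled by cumulants \cite{FMN}; the main work here is to manage with third moments.

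Section 2 sets up the integration by parts, and Section 3 contains the main results. Section 4 treats triangle counts and two counterexamples. Two analytic lemmas are proved in Section 5.

\subsection{Notation}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line, and $Z$ is standard normal. We write $\|\cdot\|$ for the supremum norm of a function and for the corresponding operator norm. For a function $u$ on a lattice of span $1$, put $\Delta u(x)=u(x+1)-u(x)$, $\|u\|_{(1)}=\frac12\sum_x|u(x)|$ and $\|u\|_{(2)}=\sup_x|u(x)|$. If $X$ and $Y$ take values in this lattice and have point probabilities $p_X$ and $p_Y$, let
\[
 d_l(X,Y)=\|p_X-p_Y\|_{(l)},\qquad D^k(X)=\sum_x|\Delta^kp_X(x)|.
\]
Thus $d_1$ is the total variation metric, $d_2$ is the local limit metric, and $d_l(X,X+1)\le\frac12D^l(X)$. We use the standard fact (see \cite[Section 3]{RR}) that, for Binomial $X$ and $1\le k\le5$,
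\begin{equation}\label{bin}
 \|\Delta^{k-1}p_X\|\le D^k(X)\le C(\Var X)^{-k/2}.
\end{equation}

\subsection{Basic setup}

Throughout, $J$ is finite, the $\xi_i$, $i\in J$, are centered with finite third moments, $W=\sum_i\xi_i$ and $\sigma^2=\Var W>0$. We write $\xi_A=(\xi_i)_{i\in A}$ and $x_i=|\xi_i|$.

\medskip\noindent\emph{Assumption G.} We have $\sigma^2>1$, and $W\in\IZ+a$ almost surely for some $a\in\IR$.

\medskip\noindent Under this assumption we use the approximation of \cite{R08}. Let $N=\lceil4\sigma^2\rceil$, let $Nt_0$ be the fractional part of $a+N/2$, and let $\hW$ be a $\Bi(N,\frac12-t_0)$ variable minus its mean. Then $\hW\in\IZ+a$ and $|\Var\hW-\sigma^2|\le\frac14$. For integers $L\ge1$, put
\[
 \omega_l(L)=\max_{1\le k\le L}d_l(W,W+k).
\]

\noindent\emph{Assumption LD.} For each $i\in J$ there is a set $A_i\ni i$ such that $\xi_i$ is independent of $\xi_{A_i^c}$. For each $j\in A_i$ there is a set $A_{ij}\supset A_i$ such that $(\xi_i,\xi_j)$ is independent of $\xi_{A_{ij}^c}$.

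\medskip\noindent Put $\eta_i=\sum_{j\in A_i}\xi_j$, $\tau_{ij}=\sum_{k\in A_{ij}}\xi_k$, $c_{ij}=\E\xi_i\xi_j$ and
\[
 \cP=\{(i,j):j\in A_i\},\qquad \cT=\{(i,j,k):j\in A_i,\ k\in A_{ij}\}.
\]
Let $q\ge1$ be such that each index occurs, in any given position, in at most $q$ elements of $\cP$ and in at most $q^2$ elements of $\cT$.

Theorem 3.1 of \cite{R08} assumes sets $A_i\subset B_i$, with $A_i$ as above and $\xi_{A_i}$ independent of $\xi_{B_i^c}$. This implies LD with $A_{ij}=B_i$. Another special case is a \emph{dependency graph}, that is, a graph on $J$ such that $\xi_A$ and $\xi_{A'}$ are independent whenever $A$ and $A'$ are disjoint and not joined by an edge. Here $A_i$ is the closed neighborhood of $i$ and $A_{ij}=A_i\cup A_j$. If the maximal degree is $D$, we may take $q=\sqrt2(D+1)$.

\section{Band-limited test functions}

In this section we assume only LD. Let $\cF_r$ be the Banach space of bounded continuous real functions whose distributional Fourier transform is supported in $[-1/r,1/r]$, and let $\cF=\cF_1$. By Bernstein's inequality, $f\in\cF$ implies $f'\in\cF$ and $\|f'\|\le\|f\|$. Define
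\[
 \rho_l(W,r)=\sup\bigl\{|\E h^{(l-1)}(W)-\E h^{(l-1)}(\sigma Z)|:h\in\cF_r,\ \|h\|\le1\bigr\},\qquad l=1,2.
\]
Our aim is to prove, for suitable $r$, that
\begin{equation}\label{key}
 \rho_l(W,r)\le Cr\sigma^{-l}.
\end{equation}
Since $\rho_l(W,r)=r^{1-l}\rho_l(W/r,1)$ and $\rho_l(W/r,1)\le2$, it suffices to treat $r=1$ and $\sigma\ge2$. By Lemma~\ref{lem:sol}, for $h\in\cF$ with $\|h\|\le1$ there is then an $f\in\cF$ with
\begin{equation}\label{stein}
 \sigma^2f'(x)-xf(x)=h^{(l-1)}(x)-\E h^{(l-1)}(\sigma Z),\qquad \|f\|\le C\sigma^{-l},\quad\|f'\|\le C\sigma^{-2}.
\end{equation}
Differentiating the normal density in its variance also shows that, if $|\sigma_0^2-\sigma^2|\le\sigma^2/2$,
\begin{equation}\label{gauss}
 |\E h^{(l-1)}(\sigma Z)-\E h^{(l-1)}(\sigma_0Z)|\le C\|h\|\,|\sigma^2-\sigma_0^2|\,\sigma^{-l-1}.
\end{equation}

Define operators on $\cF$ by $I_uf(x)=\int_0^uf(x-s)\,ds$ and $H_u=\int_0^uI_s\,ds$. They commute with differentiation, and
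\begin{equation}\label{ops}
\begin{gathered}
 I_uf'=f-f(\cdot-u),\qquad H_uf'=uf-I_uf,\\
 \|I_u-I_{u'}\|\le|u-u'|,\qquad\|H_u\|\le\tfrac12u^2,\qquad\|I_u-u\|\le\tfrac12u^2\wedge2|u|.
\end{gathered}
\end{equation}

For each $i$, let $v_i$ be a centered function of $\xi_i$, to be chosen later. A \emph{functional} $F$ is a continuous function of $(\xi_k,v_k)_{k\in J}$ whose values are numbers, elements of $\cF$, or operators on $\cF$. To \emph{delete} an index $k$ means to substitute $\xi_k=v_k=0$, leaving constants such as $\sigma$ and $c_{ij}$ unchanged. Let $F_T$ be obtained by deleting all indices outside $T$, so that $F_T$ is a function of $\xi_T$. Put $F^i=F_{A_i^c}$, $F^{ij}=F_{A_{ij}^c}$ and
\[
 \|F\|_*=\max_T\|F_T\|,\qquad\partial_kF=\max_T\|F_T-F_{T\setminus\{k\}}\|,\qquad\nabla F=\sum_i|v_i|\,\|F-F^i\|.
\]
These are random variables, and
\[
 \|F_T-F_{T\setminus A}\|\le\sum_{k\in A}\partial_kF,\qquad\nabla(FG)\le\|F\|_*\nabla G+\|G\|_*\nabla F.
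\]

The first lemma is the usual Stein expansion, with a weight inserted.

\begin{lemma}\label{lem:exp}
Let $h$ and $f$ be as in \eqref{stein}, let $\psi$ be a functional with values in $[0,1]$, and put
\[
 M=\sum_{\cP}(\xi_i\xi_j-c_{ij})I_{\tau_{ij}}-\sum_i\xi_iH_{\eta_i}.
\]
Then $|\E h^{(l-1)}(W)-\E h^{(l-1)}(\sigma Z)|\le|\E\{\psi\,(Mf'')(W)\}|+Ce_l(\psi)$, where
\[
 e_l(\psi)=\E(1-\psi)+\sigma^{-l}\,\E\sum_ix_i|\psi-\psi^i|+\sigma^{-2}\,\E\sum_{\cP}(x_ix_j+|c_{ij}|)|\psi-\psi^{ij}|.
\]
\end{lemma}

\begin{proof}
By \eqref{ops} and $\sum_\cP c_{ij}=\sigma^2$,
\[
 Wf(W)-\sigma^2f'(W)=(Mf'')(W)+\sum_i\xi_if(W-\eta_i)+\sum_\cP(\xi_i\xi_j-c_{ij})f'(W-\tau_{ij}).
\]
The left side has modulus at most $2$, so multiplying it by $\psi$ changes its mean by at most $2\E(1-\psi)$. By LD, the terms of the two sums have mean zero when multiplied by $\psi^i$ and $\psi^{ij}$, respectively. Now use the bounds in \eqref{stein}.
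\end{proof}

To handle the term containing $M$, put
\[
 V=\sum_iv_i,\qquad K=\sum_iv_iI_{\eta_i},\qquad\Gamma=\sum_\cP v_iv_j.
\]

\begin{lemma}\label{lem:ibp}
If $F$ is an $\cF$-valued functional and $\E\{|v_i|\,\|F\|_*\}<\infty$ for all $i$, then
\[
 \E(KF')(W)=\E\{VF(W)\}-\E\sum_iv_i(F-F^i)(W-\eta_i).
\]
The last term has modulus at most $\E\nabla F$.
\end{lemma}

\begin{proof}
By \eqref{ops}, $(KF')(W)=VF(W)-\sum_iv_iF(W-\eta_i)$. By LD, $\E\{v_iF^i(W-\eta_i)\}=0$.
\end{proof}

It remains to invert $K$. Suppose that $U\ge0$ is a functional with
\begin{equation}\label{U}
 \|K_T-\Gamma_T\|\le2U_T\qquad\text{for all }T\subset J.
\end{equation}
Let $\phi$ equal $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$, and let it be linear in between. Define
\[
 \chi=\phi\bigl(\sigma^{-2}(|\Gamma-\sigma^2|+2U)\bigr),\qquad R_m=\chi\cdot(K/\sigma^2)^{-m},\quad m=1,2,
\]
with $R_m=0$ if $\chi=0$. If $\chi>0$, then $\|K/\sigma^2-1\|\le\frac12$, so the inverse exists as a Neumann series and commutes with differentiation. With $w_k=\partial_kK+\partial_k\Gamma+\partial_kU$ we have
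\begin{equation}\label{R}
 \|R_m\|_*\le4,\qquad\partial_k\chi+\partial_kR_m\le C\sigma^{-2}w_k.
\end{equation}
Indeed, the bound on $\partial_k\chi$ holds because $\phi$ is Lipschitz. If $\chi_T$ and $\chi_{T\setminus\{k\}}$ are both positive, the bound for $R_m$ follows from the resolvent identity. Otherwise the two values of $R_m$ differ by at most $4|\chi_T-\chi_{T\setminus\{k\}}|$.

\section{Locally dependent random variables}

\begin{theorem}\label{th:1}
Assume G and LD, and let $L$ be an integer with $L\ge q^2\sigma^{-2}\sum_i\E|\xi_i|^3$. Then, for $l=1,2$,
\begin{equation}\label{main}
 \tfrac12\omega_l(L)-CL\sigma^{-l}\le d_l(W,\hW)\le C\omega_l(L).
\end{equation}
In particular,
\begin{equation}\label{main2}
 d_l(W,\hW)\le CL\,d_l(W,W+1)\le CL\,D^l(W).
\end{equation}
\end{theorem}

Thus the Berry--Esseen rate $d_l(W,\hW)=O(L\sigma^{-l})$ holds if and only if $\omega_l(L)=O(L\sigma^{-l})$.

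For comparison, Theorem 3.1 of \cite{R08} gives
\begin{equation}\label{old}
 d_l(W,\hW)\le\sigma^{-2}\Bigl(\sum_ib_{l,i}\vartheta_i+1.75\Bigr),\qquad
 \vartheta_i=\tfrac12\E|\xi_i\eta_i^2|+\E|\xi_i\eta_i(\tau_i-\eta_i)|+|\E\xi_i\eta_i|\,\E|\tau_i|,
\end{equation}
where $\tau_i=\sum_{j\in B_i}\xi_j$ and $b_{l,i}$ is an almost sure bound on $D^l$ of the law of $W$ given $\xi_{B_i}$. Always $D^l(W)\le b_{l,i}$, and H\"older's inequality gives $\sum_i\vartheta_i\le CL\sigma^2$. So \eqref{main2} has the smaller smoothness factor, while its moment factor is the usual upper estimate of the one in \eqref{old}, and its constant is not explicit. A change in the moment factor is unavoidable: \eqref{old} becomes false if $b_{l,i}$ is replaced by $CD^l(W)$, as we show in Section~\ref{ex1}.

The range of shifts in \eqref{main} cannot be reduced to $o(L)$. To see this, let $m$ be even, and let $W$ be the centered sum of $n$ variables uniform on $\{0,m\}$ and one uniform on $\{1,\dots,m/2\}$, all independent. Then $L=m$ is admissible and $\omega_1(k)\le2k/m$. But $W$ misses half of the residues modulo $m$, so $\liminf_{n\to\infty}d_1(W,\hW)\ge\frac12$.

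The factor $q^2$ is wasteful if the neighborhoods are very uneven, or if the summands are indicators of rare events. For dependency graphs it can be avoided.

\begin{theorem}\label{th:2}
Assume G, let the $\xi_i$ have a dependency graph, and put
\begin{equation}\label{theta}
 \theta=\sum_{i\in J}\sum_{j,k\in A_i}\bigl(\E|\xi_i\xi_j\xi_k|+\E|\xi_i\xi_j|\,\E|\xi_k|\bigr).
\end{equation}
Then \eqref{main} and \eqref{main2} hold for $l=1$ and every integer $L\ge\theta/\sigma^2$.
\end{theorem}

The corresponding statement for $l=2$ is false; see Section~\ref{ex2}. In the next corollary, the leading term does not depend on the smoothness of $W$ at all.

\begin{corollary}\label{co:1}
In the setting of Theorem~\ref{th:1} with $l=1,2$, or of Theorem~\ref{th:2} with $l=1$,
\begin{equation}\label{four}
 d_l(W,\hW)\le C\sigma^{-l}\Bigl(L+\sigma^3\sup_{c/L\le|t|\le\pi}|\E e^{\mathrm itW}|\Bigr).
\end{equation}
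\end{corollary}

\begin{corollary}\label{co:2}
If the $\xi_i$ have a dependency graph, then, without Assumption G,
\[
 \sup_x\bigl|\IP[W\le x]-\IP[\sigma Z\le x]\bigr|\le C\theta\sigma^{-3}.
\]
Under LD alone, the same holds with $q^2\sum_i\E|\xi_i|^3$ in place of $\theta$.
\end{corollary}

Since $\theta\le2(D+1)^2\sum_i\E|\xi_i|^3$, this contains the third moment bound of \cite{J26}, apart from the value of the constant. That paper also has a version with truncated moments, which we do not consider.

\begin{proof}[Proof of the theorems and corollaries]
Let $\eps\le1/128$ be as in Lemma~\ref{lem:A} below. Lemmas~\ref{lem:A} and~\ref{lem:B} give \eqref{key} with $r=L/\eps$, and Lemma~\ref{lem:lat} then gives \eqref{main} and \eqref{four}. The triangle inequality gives $\omega_l(L)\le L\omega_l(1)$, and hence \eqref{main2}.

The Fej\'er distribution function with frequency bound $1/r$ belongs to $\cF_r$. By the smoothing inequality \cite[XVI.3, Lemma 1]{Fe}, the Kolmogorov distance is therefore at most $2\rho_1(W,r)+Cr/\sigma$. Corollary~\ref{co:2} follows on taking the smallest $r$ allowed by Lemma~\ref{lem:B} or Lemma~\ref{lem:A}.
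\end{proof}

\begin{lemma}\label{lem:A}
There is an absolute constant $\eps>0$ such that, under LD, \eqref{key} holds for $l=1,2$ whenever $q^2\sum_i\E|\xi_i|^3\le\eps r\sigma^2$.
\end{lemma}

\begin{proof}
Let $r=1$, $\sigma\ge2$ and $\gamma=\sum_i\E x_i^3$, so that $q^2\gamma\le\eps\sigma^2$. We take
\[
 v_i=\xi_i1[x_i\le1/q]-\E\{\xi_i1[x_i\le1/q]\},\qquad u_i=\xi_i-v_i,\qquad\zeta_i=\sum_{j\in A_i}v_j.
\]
Then
\begin{equation}\label{trunc}
 |v_i|\le2/q,\qquad|\zeta_i|\le2,\qquad\E|v_i|^3\le8\E x_i^3,\qquad\E|u_i|^s\le8q^{3-s}\E x_i^3\quad(1\le s\le3).
\end{equation}
Put $z_i=q^2|v_i|^3+|u_i|$ and $U=\sum_iz_i$. We have
\[
 \sum_i|v_i|\zeta_i^2\le q\sum_\cP|v_i|v_j^2\le q^2\sum_i|v_i|^3,\qquad\sum_i|v_i||\eta_i-\zeta_i|\le2\sum_i|u_i|,
\]
and these inequalities persist after deletions. Together with \eqref{ops} they give \eqref{U}, and also
\begin{equation}\label{4U}
 \sum_i|v_i\zeta_i\eta_i|\le4U.
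\end{equation}

\emph{Step 1: the cutoff is rarely active.} If $X_i$ is a function of $\xi_i$, then $\Var\sum_iX_i\le q\sum_i\E X_i^2$. Hence, by \eqref{trunc}, each of $\Var(W-V)$, $\E U$ and $\Var U$ is at most $C\eps\sigma^2$. Since $\E\Gamma=\Var V$, it follows that $|\E\Gamma-\sigma^2|\le C\sqrt\eps\,\sigma^2$.

For $(i,j),(k,m)\in\cP$, the covariance of $v_iv_j$ and $v_kv_m$ vanishes unless $(i,j,k)$ or $(i,j,m)$ is in $\cT$. An index occurs in a given position in at most $2q^3$ such quadruples, so $\Var\Gamma\le Cq^3\sum_i\E v_i^4\le C\eps\sigma^2$. For $\eps$ small enough, Chebyshev's inequality now gives $\E(1-\chi)\le C\sigma^{-2}$.

\emph{Step 2: the effect of deletions.} Put $y_k=qv_k^2+|u_k|$, and write $j\sim k$ if $(j,k)$ or $(k,j)$ is in $\cP$. We have $\partial_kU=z_k\le2y_k$ and
\[
 \partial_kK+\partial_k\Gamma\le\sum_{j\sim k}\bigl(|v_k|x_j+|v_j|x_k+2|v_jv_k|\bigr).
\]
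As $|v_j|(|v_k|+|u_k|)\le3(y_j+y_k)/q$, we obtain
\begin{equation}\label{w}
 w_k\le C\Bigl(y_k+q^{-1}\sum_{j\sim k}y_j\Bigr).
\end{equation}
By Jensen's inequality and \eqref{trunc}, $\sum_k\E w_k^s\le C\sum_k\E y_k^s\le Cq^{3-s}\gamma$ for $s=\frac32$ and $s=3$. H\"older's inequality yields
\[
 \E\sum_\cP x_iw_j\le C(q\gamma)^{1/3}(q^{5/2}\gamma)^{2/3}=Cq^2\gamma,\qquad
 \E\sum_\cT(x_ix_j+|c_{ij}|)w_k\le Cq^2\gamma.
\]
With \eqref{R} and Step 1, this proves $e_l(\chi)\le C\sigma^{-l}$.

We also have, for every outcome,
\begin{equation}\label{nR}
 \nabla R_m\le C.
\end{equation}
Indeed, $|v_i|y_j\le2(z_i+z_j)/q$ for all $i$ and $j$, so \eqref{w} gives $\sum_\cP|v_i|w_j\le CU$. This proves \eqref{nR} when $U\le\sigma^2$. If $U>\sigma^2$, then $R_m=0$, and $R_m^i\ne0$ requires $\sum_{k\in A_i}z_k\ge U/2$. At most $2q$ indices $i$ have this property, so $\nabla R_m\le16$.

\emph{Step 3: integration by parts.} Let $Q=\sum_\cT(x_ix_j+|c_{ij}|)x_k$. Estimating $M$ term by term gives $\|M\|_*+\sum_k\partial_kM\le CQ$, and $|v_i|\le2/q$ gives $\nabla M\le2\sum_k\partial_kM$. Define
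\[
 F_1=\sigma^{-2}R_1Mf',\qquad F_2=\sigma^{-4}R_2Mf,
\]
so that $\chi Mf''=KF_1'$ and $F_1=KF_2'$. By \eqref{stein}, \eqref{R} and \eqref{nR},
\[
 \|F_1\|_*+\nabla F_1\le C\sigma^{-4}Q,\qquad\|F_2\|_*+\nabla F_2\le C\sigma^{-4-l}Q.
\]
The variable $V^i=V-\zeta_i$ is independent of $\xi_i$ and $|\zeta_i|\le2$, so $\E(V^2\mid\xi_i)\le C\sigma^2$. Since $Q\le Cq^2\sum_i(x_i^3+\E x_i^3)$, we obtain $\E\{(\sigma^2+V^2)Q\}\le C\sigma^4$. Lemma~\ref{lem:ibp} now gives
\[
 |\E\{\chi(Mf'')(W)\}|\le|\E\{VF_1(W)\}|+C\sigma^{-2}.
\]
The first term on the right is at most $C\sigma^{-4}\E\{|V|Q\}\le C\sigma^{-1}$. By Lemma~\ref{lem:exp}, this settles the case $l=1$.

For $l=2$, apply Lemma~\ref{lem:ibp} again, to $F=VF_2$. Here $KF'=VF_1$ and $F-F^i=\zeta_iF_2+V^i(F_2-F_2^i)$. By Bernstein's inequality and \eqref{4U},
\[
 \Bigl|\sum_iv_i\zeta_iF_2(W-\eta_i)\Bigr|\le(|\Gamma|+4U)\|F_2\|\le C\sigma^2\|F_2\|,
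\]
because $F_2=0$ unless $\chi>0$. Therefore
\[
 |\E\{VF_1(W)\}|\le C\,\E\{(\sigma^2+V^2)(\|F_2\|+\nabla F_2)\}\le C\sigma^{-2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:B}
For a dependency graph, \eqref{key} holds for $l=1$ whenever $\theta\le r\sigma^2/128$.
\end{lemma}

\begin{proof}
Let $r=1$. In Steps 1--3 we assume only that $\sigma\ge1$ and $\theta\le\sigma^2/64$. We take $v_i=\xi_i$, so that $V=W$, and put
\[
 a_i=\sum_{j\in A_i}x_j,\qquad m_i=\E x_i,\qquad s_i=\E x_ia_i,\qquad s_i^*=s_i\wedge\sigma m_i,\qquad\mu_k=\sum_{i\in A_k}s_i^*.
\]
Then $\theta=\sum_i(\E x_ia_i^2+s_i\E a_i)$. The relation $k\in A_i$ is symmetric, so $\nabla F\le\sum_ka_k\partial_kF$. From $a_i\le\sigma+a_i^2/\sigma$ and $\mu_k\le\sigma\E a_k$ we get
\begin{equation}\label{mu}
 \sum_i(s_i-s_i^*)\le\theta/\sigma,\qquad\sum_k\mu_km_k=\sum_is_i^*\E a_i\le\theta,\qquad\sum_k\mu_ks_k\le\sigma\theta.
\end{equation}
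Define
\[
 \delta_k=x_k\Bigl(\frac{a_k}{\sigma^2}+\frac{\mu_k\wedge\sigma^2}{\sigma^3}\Bigr),\qquad b_i=1\wedge\sum_{k\in A_i}\delta_k.
\]
By \eqref{mu} and the inequality $a_ib_i\le a_i^2/\sigma+\sigma b_i$,
\begin{gather*}
 \E\sum_ix_ib_i\le\E\sum_ka_k\delta_k\le\frac{2\theta}{\sigma^2},\qquad\E\sum_ix_ia_ib_i\le\frac{3\theta}\sigma,\\
 \sum_is_i\E b_i\le\frac\theta\sigma+\sum_k\mu_k\Bigl(\frac{s_k}{\sigma^2}+\frac{m_k}\sigma\Bigr)\le\frac{3\theta}\sigma.
\end{gather*}
Consequently,
\begin{equation}\label{b}
 \E\sum_ix_ib_i\le C,\qquad\E\sum_\cP(x_ix_j+|c_{ij}|)(b_i+b_j)\le C\sigma.
\end{equation}
Call a real functional $\psi$ \emph{regular} if $\|\psi\|_*\le1$ and $\partial_k\psi\le C\delta_k$ for all $k$. In that case $|\psi_T-\psi_{T\setminus A_i}|\le Cb_i$ for all $T$.

Let $U=\sum_ix_i(a_i^2\wedge a_i)$. Then \eqref{U} follows from \eqref{ops}. Since $a\mapsto a^2\wedge a$ is Lipschitz on $[0,\infty)$, we have $w_k\le Cx_ka_k$. By \eqref{R}, $\chi$ is regular and $\E\nabla R_1\le C$.

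\emph{Step 1: $\E(1-\chi)\le C/\sigma$.} Let $\psi$ be the point of $[-1,1]$ nearest to $\Gamma/\sigma^2-1$. It is regular, so by \eqref{b}
\[
 \frac{\sigma^2}{64}\,\IP\bigl[|\Gamma-\sigma^2|>\sigma^2/8\bigr]\le\E\{(\Gamma-\sigma^2)\psi\}=\sum_\cP\E\{(\xi_i\xi_j-c_{ij})(\psi-\psi^{ij})\}\le C\sigma.
\]
Next let $\psi=1-\phi(8U/\sigma^2)$, which is regular and cannot increase under deletions. Let $\psi^{ijk}$ result from deleting $A_i\cup A_j\cup A_k$. It is independent of $(\xi_i,\xi_j,\xi_k)$, and $0\le\psi-\psi^{ijk}\le C(b_i+b_j+b_k)$. Write
\[
 U=\sum_i\sum_{j,k\in A_i}\frac{x_ix_jx_k}{1\vee a_i}
\]
and note that $\sum_{k\in A_i}x_k/(1\vee a_i)\le1$. Using the symmetry between $j$ and $k$, we find
\begin{align*}
 \frac{\sigma^2}{32}\,\E\psi\le\E\{U\psi\}&\le\sum_i\sum_{j,k\in A_i}\E\{x_ix_jx_k\}\,\E\psi^{ijk}+C\,\E\sum_\cP x_ix_j(b_i+b_j)\\
 &\le\theta\,\E\psi+C\sigma.
\end{align*}
As $\theta\le\sigma^2/64$, we get $\IP[U>\sigma^2/16]\le\E\psi\le C/\sigma$. Outside the two events just estimated, $\chi=1$.

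\emph{Step 2: a smoothing inequality.} Let $G$ be an $\cF$-valued functional with $\|G\|_*\le\beta$ for a constant $\beta$. We claim that
\begin{equation}\label{sm}
 |\E\{\chi G'(W)\}|\le C\bigl(\sigma^{-1}\E\|G\|+\sigma^{-2}\E\nabla G+\sigma^{-2}\beta\bigr).
\end{equation}
Put $F=\sigma^{-2}R_1G$. Then $KF'=\chi G'$, $\|F\|\le4\sigma^{-2}\|G\|$ and $\E\nabla F\le C\sigma^{-2}(\E\nabla G+\beta)$. By Lemma~\ref{lem:ibp}, the left side of \eqref{sm} is at most $\E\{|W|\,\|F\|\}+\E\nabla F$.

The function $g(x)=\int_0^{x/\sigma}(1-\cos u)u^{-2}\,du$ belongs to $\cF$ and satisfies $\|g\|\le2$, $\|g'\|\le1/\sigma$ and $|x|\le\sigma+Cxg(x)$. Apply Lemma~\ref{lem:ibp} to the functional $\|F\|g$. Since $\|K\|\le2\sigma^2$ whenever $F\ne0$, we obtain
\[
 \E\{Wg(W)\|F\|\}\le2\sigma\E\|F\|+2\E\nabla F.
\]
Hence $\E\{|W|\,\|F\|\}\le C(\sigma\E\|F\|+\E\nabla F)$, and \eqref{sm} follows.

\emph{Step 3: the case where $\mu_k\le\sigma^2$ for all $k$.} We damp the terms of $M$ in which some $a_i$ is large. Let $\lambda_i=e^{-a_i/\sigma}$, $c_{ij}^*=\E\{\lambda_i\lambda_j\xi_i\xi_j\}$ and
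\[
 M^*=\sum_\cP(\lambda_i\lambda_j\xi_i\xi_j-c_{ij}^*)I_{\tau_{ij}}-\sum_i\lambda_i\xi_iH_{\eta_i}.
\]
By \eqref{ops}, $\|I_uf''\|\le2\|f'\|$ and $\|H_uf''\|\le2|u|\,\|f'\|$. Since $1-\lambda_i\le a_i/\sigma$, it follows that
\begin{equation}\label{MM}
 \E\|(M-M^*)f''\|\le C\|f'\|\theta/\sigma\le C/\sigma.
\end{equation}
Moreover $\sum_{j\in A_i}|c_{ij}^*|\le\E\{x_ia_i\lambda_i\}\le s_i^*$, so the sum of $|c_{ij}^*|$ over the pairs with $k\in A_{ij}$ is at most $2\mu_k$. With \eqref{mu}, this gives $\E\|M^*\|\le C\theta$.

Now regard $M^*$ as a function of $\xi\in\IR^J$. Where $\xi_k\ne0$, its derivative in $\xi_k$ has norm at most
\begin{multline*}
 2\mu_k+C\Bigl(\lambda_ka_k^2+\sum_{j\in A_k}x_j\lambda_j\lambda_k(a_j+a_k)\Bigr)\\
 +C\sum_{i\in A_k}x_i\lambda_i\Bigl(a_i+\frac{a_i^2}\sigma+\sum_{j\in A_i}x_j\lambda_j\Bigl(1+\frac{a_i+a_j}\sigma\Bigr)\Bigr).
\end{multline*}
The first term comes from the $c_{ij}^*$, the second from the explicit factors $\xi_k$, and the third from the dependence of $\lambda$, $I$ and $H$ on $\xi_k$. As $\lambda_ia_i^s\le\sigma^s$ for $s=0,1,2$, the total is at most $C(\sigma a_k+\mu_k)$. Deletions do not increase $a_k$, nor does moving $\xi_k$ towards zero. Hence
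\[
 \partial_kM^*\le Cx_k(\sigma a_k+\mu_k)=C\sigma^3\delta_k,\qquad\E\nabla M^*\le C\sigma^3\,\E\sum_ka_k\delta_k\le C\sigma^3.
\]

Thus $\chi^*=\phi(\|M^*\|/\sigma^3)$ is regular, and $\E(1-\chi^*)\le C/\sigma$ by Markov's inequality. By Step~1 and \eqref{b}, $e_1(\chi\chi^*)\le C/\sigma$. The map $X\mapsto\phi(\|X\|/\sigma^3)X$ is bounded by $\sigma^3$ and has Lipschitz constant at most $C$. So $G=\chi^*M^*f'$ satisfies
\[
 \|G\|_*\le C\sigma,\qquad\E\|G\|\le C,\qquad\E\nabla G\le C\sigma,
\]
and \eqref{sm} gives $|\E\{\chi\chi^*(M^*f'')(W)\}|\le C/\sigma$. By \eqref{MM} and Lemma~\ref{lem:exp}, $\rho_1(W,1)\le C/\sigma$.

\emph{Step 4: the general case.} Let $\sigma\ge2$ and $\theta\le\sigma^2/128$. Put $J_1=\{k:\mu_k>\sigma^2/2\}$, $Y=\sum_{k\in J_1}\xi_k$ and $\sigma_0^2=\Var(W-Y)$. By \eqref{mu},
\[
 \E|Y|\le1,\qquad|\sigma_0^2-\sigma^2|\le2\sum_{k\in J_1}s_k\le\sigma/32.
\]
Consider the summands outside $J_1$, with the induced graph. Their value of $\theta$ is at most $\sigma_0^2/64$, and their values of $\mu_k$ are at most $(1\vee\sigma_0/\sigma)\sigma^2/2\le\sigma_0^2$. Step 3 and \eqref{gauss} therefore give $|\E h(W-Y)-\E h(\sigma Z)|\le C/\sigma$.

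Finally, let $\bar Y$ be the point of $[-\sigma,\sigma]$ nearest to $Y$, and put $G=I_{\bar Y}h$. Then $G'(W)=h(W)-h(W-\bar Y)$, $\|G\|_*\le\sigma$, $\E\|G\|\le1$ and $\E\nabla G\le\sum_{k\in J_1}s_k\le\sigma$. By Steps 1 and 2, applied to the full family,
\[
 |\E h(W)-\E h(W-Y)|\le2\IP[|Y|>\sigma]+2\E(1-\chi)+|\E\{\chi G'(W)\}|\le C/\sigma.\qedhere
\]
\end{proof}

\section{Applications and counterexamples}

\subsection{Triangles in a random graph}

Let $W$ be the centered number of triangles in $G(n,p)$. Local limit theorems for $W$ are proved in \cite{RR,GK,AM}, and for other subgraphs in \cite{Be,SS,CHZ}. For $4n^{-1/2}<p<\frac12$, Ara\'ujo and Mattos \cite{AM} bound the $\ell_1$ distance to the normal density by $n^{-1/2+o(1)}p^{1/2}$. We obtain in total variation the rate which R\"ollin \cite{R22} proved in the Kolmogorov metric.

\begin{theorem}
If $1/n\le p\le\frac12$ and $\sigma^2>1$, then
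\[
 d_1(W,\hW)\le C\max\bigl\{(np)^{-3/2},\ n^{-1}p^{-1/2}\bigr\}.
\]
For fixed $p\in(0,\frac12]$, we also have $d_2(W,\hW)=O(n^{-3})$.
\end{theorem}

\begin{proof}
Let $\nu=1\vee np^2$, so that $\nu\le np$ and
\[
 \sigma^2=\binom n3p^3(1-p^3)+12\binom n4p^5(1-p)\asymp n^3p^3\nu.
\]
Join two triangles if they share an edge, and let $X_i$ be the indicator of triangle $i$. We have $x_i\le X_i+p^3$, and products of the $X_i$ are positively correlated. Hence $\theta\le C\sum_i\E\{X_i(\sum_{j\in A_i}X_j)^2\}$. Given $X_i=1$, the inner sum is $1$ plus three $\Bi(n-3,p^2)$ variables. So $\theta\le Cn^3p^3\nu^2$, and we may take $L\asymp\nu$ in Theorem~\ref{th:2}.

Let $c/\nu\le|t|\le\pi$. We use a decoupling argument of the kind used in \cite{GK,Be,AM}. Fix a set $S$ of $2m$ vertices, where $m=\lfloor n/4\rfloor$, and resample the edges between $S$ and its complement. For a pair $e\subset S$, let $N_e$ be the resulting change in its number of common neighbors outside $S$. The change in $W$ is $\sum_{e\subset S}N_e1[e\text{ is an edge}]$, plus terms which do not involve edges inside $S$. By the Cauchy--Schwarz inequality,
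\[
 |\E e^{\mathrm itW}|^2\le\E\prod_{e\subset S}|1-p+pe^{\mathrm itN_e}|\le\E\exp\Bigl(-\frac p2\sum_{e\subset S}(1-\cos tN_e)\Bigr).
\]
The pairs in $S$ split into $2m-1$ perfect matchings, and within a matching the $N_e$ are independent. By H\"older's inequality, the right side is at most $(\E e^{-\lambda X})^m$, where $\lambda=(2m-1)p/2$ and $X=1-\cos tN_e$.

Now $N_e$ is the difference of two independent $\Bi(n-2m,p^2)$ variables. Therefore
\[
 \E X=1-\bigl(1-2p^2(1-p^2)(1-\cos t)\bigr)^{n-2m}\asymp1\wedge np^2t^2,\qquad\E N_e^4\le Cnp^2\nu.
\]
Since $X^2\le2X\wedge t^4N_e^4$, it follows that $\E X^2\le C(1\wedge\nu t^2)\E X$. Let $\lambda'=c'/(1\wedge\nu t^2)$, with $c'$ a small constant. Then $\lambda'\le Cc'\nu\le\lambda$, and
\[
 1-\E e^{-\lambda X}\ge\lambda'\E X-\tfrac12\lambda'^2\E X^2\ge\tfrac12\lambda'\E X\ge cnp^2/\nu\ge cp.
\]
Thus $|\E e^{\mathrm itW}|\le e^{-cnp}$. As $\sigma^3\le C(np)^6$, Corollary~\ref{co:1} gives $d_1(W,\hW)\le C\nu/\sigma$, which is the first claim. For fixed $p$, Theorem~\ref{th:1} allows $L=O(n)$. The same estimate, with constants depending on $p$, then gives the second claim.
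\end{proof}

\subsection{The moment factor has to change}\label{ex1}

Let $\xi_1,\dots,\xi_n$ be independent and uniform on $\{\pm\frac12\}$, with sum $S$, and let $g:\IR\to[-1,1]$ be odd. Given these variables, let $(\xi_0,\xi_{-1})$ take the value $(x,y)\in\{\pm\frac12\}^2$ with probability $\frac14+xyg(S)$. Omitting either $\xi_0$ or $\xi_{-1}$ leaves an independent family. The assumptions of \cite[Theorem 3.1]{R08} therefore hold with
\[
 A_i=\{i,0\},\quad B_i=\{i,0,-1\}\quad(1\le i\le n),\qquad A_0=A_{-1}=\{0,-1\},\quad B_0=B_{-1}=J.
\]
We have $\sigma^2=(n+2)/4$ and $|\cT|=O(n)$, so $\sum_i\vartheta_i=O(\sigma^2)$. The variable $\hW$ is centered $\Bi(n+2,\frac12)$, and
\[
 p_W(x)-p_{\hW}(x)=\tfrac14\Delta^2(p_Sg)(x-1).
\]

Let $w=\sigma^{1/3}$. Take $g(x)=\sin(x/w)$ if $l=1$, and $g(x)=(x/w)e^{-x^2/w^2}$ if $l=2$. Expand $\Delta^k(p_Sg)$ by Leibniz' rule. By \eqref{bin}, each difference of $p_S$ gains a factor $\sigma^{-1}$, whereas each difference of $g$ gains $w^{-1}$. So the leading term is $p_S\Delta^kg$, and in both cases, as $n\to\infty$,
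\[
 d_l(W,\hW)\asymp\sigma^{1-l}w^{-2}=\sigma^{1/3-l},\qquad D^l(W)\le C(\sigma^{-l}+\sigma^{1-l}w^{-3})\le C\sigma^{-l}.
\]
Hence $b_{l,i}$ cannot be replaced by $CD^l(W)$ in \eqref{old}, in either metric, even for bounded summands. Since $|\cT|=O(\sigma^2)$, the example also shows that Theorem~\ref{th:2} fails under LD alone, even if the sum in \eqref{theta} is extended to all of $\cT$.

\subsection{Mixed third moments do not suffice locally}\label{ex2}

Let $m$ be large and even, $n=m^2$ and $\beta=\frac m2/\binom{n/2}m$. Take independent Bernoulli variables $X_0$ with mean $1/m$, $X_1,\dots,X_n$ with mean $\frac12$, and $X_T$ with mean $\beta$ for each $m$-subset $T$ of $\{1,\dots,n\}$. Put
\[
 S=\sum_{i=1}^nX_i,\qquad Y_T=X_T\prod_{i\in T}X_i,\qquad Y=\sum_TY_T.
\]
Let $\xi_i$ and $\xi_T$ be the centered versions of $X_i$, $1\le i\le n$, and of $-X_0Y_T$. Then $W$ is $S-X_0Y$ minus its mean. We obtain a dependency graph by joining all the sets $T$ to one another, and each $T$ to its elements.

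Given $S=n/2+u$, the variable $Y$ is Binomial with mean $\Lambda=\beta\binom Sm$. Always $\Lambda\le me^{C|u|/m}$, and for $|u|\le n/8$
\begin{equation}\label{Lam}
 \log(2\Lambda/m)=2u/m+O\bigl(|u|m^{-2}+u^2m^{-3}\bigr).
\end{equation}
Since $(S-n/2)/m$ has sub-Gaussian tails, $\E Y^3\le Cm^3$ and $\E(1\wedge\Lambda^{-1})\le C/m$. It follows that $\E X_0Y=O(1)$ and $\sigma^2=n/4+O(m)$. By \eqref{bin},
\[
 D^2(W)\le D^2(S)+Cm^{-1}\E(1\wedge\Lambda^{-1})\le C\sigma^{-2}.
\]
The sum $\Sigma=\sum_T|\xi_T|$ satisfies $\E\Sigma^s\le Cm^{s-1}$ for $s=1,2,3$. In the notation of Lemma~\ref{lem:B}, $a_T=\Sigma+m/2$, $x_i=\frac12$ and $\sum_{i=1}^na_i^2\le n+2m\Sigma^2$. Therefore $\theta\le Cm^2\le C\sigma^2$. If Theorem~\ref{th:2} held for $l=2$, it would give $d_2(W,\hW)=O(\sigma^{-2})$.

However, the event $|S-n/2|\le m^{3/4}$ has probability at least $cm^{-1/4}$, and on it \eqref{Lam} gives $\Lambda=m/2+u+O(\sqrt m)$. By Chebyshev's inequality, $S-Y$ lies in a fixed interval of length $C\sqrt m$ with probability at least $cm^{-1/4}$. So $\IP[W=x,X_0=1]\ge cm^{-7/4}$ for some $x$. The classical local limit theorem gives $\IP[W=x,X_0=0]=p_{\hW}(x)+O(m^{-2})$, uniformly in $x$. Hence $d_2(W,\hW)\ge c\sigma^{-7/4}$.

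\section{Appendix}

\subsection{Band-limited solutions of the Stein equation}

\begin{lemma}\label{lem:sol}
For $h\in\cF$ with $\|h\|\le1$ and $l=1,2$, there is an $f\in\cF$ satisfying \eqref{stein}.
\end{lemma}

\begin{proof}
Let $g=h^{(l-1)}$, so that $\|g\|\le1$, and put $f(x)=-\int_0^1\E g'(ux+\sqrt{1-u^2}\,\sigma Z)\,du$. This is an average of uniformly bounded elements of $\cF$, so $f\in\cF$. Differentiating $\E g(ux+\sqrt{1-u^2}\,\sigma Z)$ in $u$ shows that $f$ solves the equation. It is the unique bounded solution, so $\|f\|\le C\sigma^{-1}$ and $\|f'\|\le C\sigma^{-2}$ by \cite[Lemma 2.4]{CGS}.

Let $l=2$, and let $\varphi$ be the density of $\sigma Z$. Then
\[
 \sigma^2\varphi(x)f(x)=\int_{-\infty}^x\bigl(h'(y)-\E h'(\sigma Z)\bigr)\varphi(y)\,dy.
\]
For $x\le0$, integration by parts gives $|\int_{-\infty}^xh'\varphi|\le2\varphi(x)$ and $|\E h'(\sigma Z)|\le1/\sigma$. Also $\int_{-\infty}^x\varphi\le2\sigma\varphi(x)$, so $|f(x)|\le4\sigma^{-2}$. The case $x>0$ is symmetric.
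\end{proof}

\subsection{Passing to the lattice}

\begin{lemma}\label{lem:lat}
Assume G, let $L\ge1$ be an integer, and let $l\in\{1,2\}$. Suppose that \eqref{key} holds with $r=L/\eps$, where $\eps\le1$ is as in Lemma~\ref{lem:A}. Then \eqref{main} and \eqref{four} hold.
\end{lemma}

\begin{proof}
By \eqref{bin}, $d_l(W,W+k)\le2d_l(W,\hW)+Ck\sigma^{-l}$ for $k\ge1$. This is the lower bound in \eqref{main}.

Fix an even Schwartz function $\kappa$ whose Fourier transform $\hat\kappa$ has values in $[0,1]$, equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\kappa_r(x)=r^{-1}\kappa(x/r)$. Poisson summation and the decay of $\kappa$ give
\begin{equation}\label{ker}
 \sum_{k\in\IZ}\kappa_r(k)e^{\mathrm itk}=\hat\kappa(rt)\quad(|t|\le\pi),\qquad\sup_y\sum_{x\in\IZ+y}|\kappa_r(x)|(1+|x|/r)^2\le C.
\end{equation}
For $x\in\IZ+a$, let $\bar p_W(x)=\E\kappa_r(x-W)=\sum_k\kappa_r(k)p_W(x-k)$, and define $\bar p_{\hW}$ in the same way.

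Any sum $\sum_{x\in\IZ+a}\pm\kappa_r(x-\cdot)$, and the integral of $\kappa_r(x-\cdot)$ from $-\infty$, belong to $\cF_r$ and have norm at most $C$. Lemma~\ref{lem:A}, with $q=1$, shows that \eqref{key} also holds for $\hW$. Together with \eqref{gauss}, this gives $\|\bar p_W-\bar p_{\hW}\|_{(l)}\le CL\sigma^{-l}$. By \eqref{ker} and \eqref{bin},
\[
 \|p_{\hW}-\bar p_{\hW}\|_{(l)}\le\sum_k|\kappa_r(k)|\,d_l(\hW,\hW+k)\le CL\sigma^{-l}.
\]
Hence
\begin{equation}\label{split}
 d_l(W,\hW)\le\|p_W-\bar p_W\|_{(l)}+CL\sigma^{-l}.
\end{equation}
Since $d_l(W,W+k)\le(1+|k|/L)\omega_l(L)$, the first term on the right is at most $C\omega_l(L)$.

To absorb the second term, note that $\IP[|W|\le2\sigma]\ge\frac34$. This gives $d_1(W,W+k)\ge\frac12$ for $k>4\sigma$, and $\|p_W\|\ge1/(7\sigma)$. Among the $\lceil14\sigma\rceil$ lattice points following a mode of $p_W$, one has probability at most $1/(14\sigma)$. So, for both values of $l$,
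\[
 \omega_l(\lceil14\sigma\rceil)\ge\tfrac12\|p_W\|_{(l)}\ge c\sigma^{1-l},\qquad\text{and thus}\qquad\omega_l(L)\ge c\,(1\wedge L/\sigma)\|p_W\|_{(l)}.
\]
If $L\le\sigma$, then $L\sigma^{-l}\le C\omega_l(L)$. If $L>\sigma$, we have directly $d_l(W,\hW)\le\|p_W\|_{(l)}+C\sigma^{1-l}\le C\omega_l(L)$. This proves \eqref{main}.

Finally, let $\delta$ be the supremum of $|\E e^{\mathrm itW}|$ over $1/(2r)\le|t|\le\pi$. Fourier inversion and \eqref{ker} give $\|p_W-\bar p_W\|\le\delta$, so \eqref{four} for $l=2$ follows from \eqref{split}. For $l=1$ we may assume that $L\le\sigma$. Then $\sum_xx^2(p_W(x)+|\bar p_W(x)|)\le C\sigma^2$ by \eqref{ker}. Splitting the sum at $|x|=\sigma^{3/2}$ gives $\|p_W-\bar p_W\|_{(1)}\le C(\sigma^{3/2}\delta+\sigma^{-1})$, and \eqref{four} follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AM} P. Ara\'ujo and L. Mattos. Local central limit theorem for triangle counts in sparse random graphs. arXiv:2307.09446.
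\bibitem{BKR} A. D. Barbour, M. Karo\'nski and A. Ruci\'nski. A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B} 47 (1989), 125--145.
\bibitem{BRR} A. D. Barbour, A. R\"ollin and N. Ross. Error bounds in local limit theorems using Stein's method. \emph{Bernoulli} 25 (2019). arXiv:1707.05995.
\bibitem{BX} A. D. Barbour and A. Xia. Multivariate approximation in total variation using local dependence. \emph{Electron. J. Probab.} 24 (2019). arXiv:1807.06715.
\bibitem{Be} R. Berkowitz. A local limit theorem for cliques in $G(n,p)$. Preprint, 2018.
\bibitem{CSZ} Z.-J. Cai, Q.-M. Shao and Z.-S. Zhang. Refined Berry--Esseen bounds under local dependence. arXiv:2602.02217.
\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. Normal approximation under local dependence. \emph{Ann. Probab.} 32 (2004), 1985--2028.
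\bibitem{CHZ} A. Cohen Antonir, I. Hoshen and M. Zhukovskii. A local central limit theorem for clique counts in sparse random graphs. arXiv:2608.16882.
\bibitem{F14} X. Fang. Discretized normal approximation by Stein's method. \emph{Bernoulli} 20 (2014). arXiv:1111.3162.
\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.
\bibitem{GK} J. Gilmer and S. Kopparty. A local central limit theorem for triangles in a random graph. \emph{Random Structures Algorithms} 48 (2016). arXiv:1412.0257.
\bibitem{J26} M. Janisch. A truncated-moment Berry--Esseen bound for dependency graphs. arXiv:2611.36519.
\bibitem{JL} M. Janisch and T. Leh\'ericy. Berry--Esseen-type estimates for random variables with a sparse dependency graph. arXiv:2212.02590.
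\bibitem{McD} D. R. McDonald. On local limit theorem for integer valued random variables. \emph{Teor. Veroyatnost. i Primenen.} 24 (1979).
\bibitem{R08} A. R\"ollin. Symmetric and centered binomial approximation of sums of locally dependent random variables. \emph{Electron. J. Probab.} 13 (2008), 756--776. Theorem numbers refer to the 2006 preprint.
\bibitem{R22} A. R\"ollin. Kolmogorov bounds for the normal approximation of the number of triangles in the Erd\H{o}s--R\'enyi random graph. \emph{Probab. Engrg. Inform. Sci.} 36 (2022).
\bibitem{RR} A. R\"ollin and N. Ross. Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli} 21 (2015), 851--880.
\bibitem{SS} A. Sah and M. Sawhney. Local limit theorems for subgraph counts. \emph{J. London Math. Soc.} 105 (2022).
\bibitem{SUW} Z. Su, V. V. Ulyanov and X. Wang. Approximation of sums of locally dependent random variables via perturbation of Stein operator. arXiv:2209.09770.
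\end{thebibliography}

\end{document}
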